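\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Cosmological Constant Influence On Radiating Cosmic String Spacetimes: A No-Hair Theorem With A Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a straight cosmic string of tension $\mu$, surrounded by Einstein--Rosen waves of arbitrary amplitude, when the cosmological constant $\Lambda$ is positive. Suppose that an initial cross-sectional disc meets no trapped or marginally trapped cylinder and has area greater than $6\pi(1-4G\mu)/\Lambda$. We prove that the string then exists for infinite proper time and that no singularity other than the cone forms in its causal past. Inside its horizon the metric tends to the conical de Sitter metric, with the deficit angle of the string itself. The area threshold is sharp. The proof rests on a monotone area defined on the ingoing light cones.
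\end{abstract}

\maketitle

\section{Introduction}

Supernova distances \cite{sn} and the microwave background \cite{planck} are well described by a flat universe dominated by a positive cosmological constant. A cosmic string left over from the early universe should therefore be studied with $\Lambda>0$. For $\Lambda=0$ a straight string of tension $\mu$ produces a cone of total angle $2\pi\beta$, where $\beta=1-4G\mu>0$ \cite{cone}. The static solution with $\Lambda>0$ is due to Linet and Tian \cite{lt}, and Gleiser found it to be linearly unstable \cite{gleiser}. Abbassi, Abbassi and Razmi \cite{aar} rejected it because of its magnitude-redshift relation. From a separable ansatz they obtained instead
\begin{equation}
ds^2=dt^2-e^{2Ht}\left(d\rho^2+\beta^2\rho^2d\phi^2+dz^2\right),\qquad H=\sqrt{\Lambda/3},
\label{ds}
\end{equation}
and argued that this form is cosmologically preferred. (We have restored a factor $\rho^2$ missing from their Eq.~(25).) A deficit angle in de Sitter space was also found perturbatively for vortices \cite{gm}.

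These works do not show that a general time-dependent string evolves towards (\ref{ds}). For small axisymmetric perturbations this follows from the stability of de Sitter space \cite{stab}, since $\beta$ can be scaled out of the field equations. For large data, cosmic no-hair theorems are known for homogeneous models \cite{wald}, for $T^3$-Gowdy spacetimes \cite{ar}, and for expanding cosmologies foliated by closed two-dimensional orbits whose possible singularities are crushing \cite{chsv}. The last two results are the closest to ours. Neither allows an axis, where the orbits degenerate and the waves focus. The large-data theory with an axis in \cite{bcm} is for $\Lambda=0$.

Here we prove that (\ref{ds}) attracts all diagonal cylindrically symmetric solutions whose initial disc is untrapped and has area greater than $6\pi\beta/\Lambda$. There is no smallness assumption, no condition at infinity and no assumption on singularities. To our knowledge this is the first large-data no-hair theorem for inhomogeneous cylindrical waves that includes the axis. First we list the static line-elements that could be final states. Then we derive an area law for the non-static equations and use it to prove regularity and convergence. The full statement is the theorem in Sec.~\ref{result}. We set $H=1$ until then.

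\section{The Static Line-Element}
\label{static}

Consider a string whose worldsheet is two-dimensional Minkowski or de Sitter space, and a metric sharing its symmetries. Such a metric is locally static and can be written as
\begin{equation}
ds^2=f(a)^2\left(dt^2-e^{2\kappa t}dz^2\right)-\frac{da^2}{Y(a)^2}-\beta^2Y(a)^2d\phi^2 .
\label{st}
\end{equation}
The disc of coordinate radius $a$ has area $2\pi\beta a$. The field equations off the string are
\begin{equation}
f_{aa}=0,\qquad (f^2YY_a)_a=-3f^2,
\label{steq}
\end{equation}
together with $\kappa^2=3f^2+2ff_aYY_a+Y^2f_a^2$. On the string $a=0$ we require $Y=0$ and $YY_a=1$, and we normalize $f=1$. The solutions are
\begin{equation}
f=1-ka,\qquad Y^2=\frac{a(2-3a+ka^2)}{1-ka},\qquad \kappa^2=3-2k .
\label{family}
\end{equation}
These are known metrics, double analytic continuations of the Kottler solutions and their limits \cite{gp}. The value $k=3/2$ gives the static solution of \cite{lt,aar}, and $k=0$ gives the Nariai solution. For $k>3/2$ the worldsheet must be replaced by anti-de Sitter space. For $k=1$ we have $f^2=1-Y^2$, and the substitution $Y=\rho e^{\bar t}$, $fe^t=e^{\bar t}$ gives the part $\rho e^{\bar t}<1$ of (\ref{ds}).

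The following property singles out $k=1$.

\medskip\noindent{\bf Lemma 1.} {\it Suppose that $f$ and $Y$ in (\ref{family}) are positive on a finite interval $(0,A)$ and that $\int^A da/(fY)=\infty$. Then $k=1$ and $A=1$.}\medskip

Indeed, the polynomial $f^2Y^2=a(1-ka)(2-3a+ka^2)$ must have a multiple root at $A$. This leaves $(k,A)=(1,1)$ and $(9/8,4/3)$. In the second case $f$ already vanishes at $a=8/9$.

Thus (\ref{ds}) is the only member of the family in which outgoing light takes forever to reach the edge of the disc. We shall see that the dynamics imposes exactly this condition.

\section{The Non-Static Line-Element}

\subsection{Field equations and initial data}

The general diagonal cylindrically symmetric line-element is
\begin{equation}
ds^2=\Omega^2du\,dv-X^2dz^2-\beta^2Y^2d\phi^2,
\label{metric}
\end{equation}
where $\Omega,X,Y$ depend on $u,v$. The string lies at $u=v$. By this we mean that (\ref{metric}), with $\beta$ replaced by $1$, has a smooth axis there. Put $W=XY$, and let $x,y,w$ be the logarithms of $X,Y,W$. The field equations are
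\begin{align}
&W_{uv}=\tfrac32\Omega^2W,\qquad (\ln\Omega^2)_{uv}=x_uy_v+x_vy_u,\label{e1}\\
&2x_{uv}+w_ux_v+w_vx_u=2y_{uv}+w_uy_v+w_vy_u=\tfrac32\Omega^2,\label{e2}\\
&(\Omega^{-2}W_u)_u=2\Omega^{-2}X_uY_u,\qquad(\Omega^{-2}W_v)_v=2\Omega^{-2}X_vY_v.\label{e3}
\end{align}

Take smooth data satisfying the constraints on the slice $u=-v$, $0\le v\le v_D$. With $dl=\Omega\,dv$ the radial length, we assume only that
\begin{equation}
W_v>0\ \text{ on the slice},\qquad \int Y\,dl>1 .
\label{hyp}
\end{equation}
The first condition says that the outgoing null expansion of the cylinders is positive. The second says that the disc $z=$ const has area greater than $2\pi\beta$.

Such data can be arbitrarily large. For example, take $X=1$ and $Y=l$ on a disc of radius greater than $\sqrt2$. Let the expansion rate $\Theta_z(l)$ along $z$ be any smooth even function, and set
\[
V=\Big(2\int_0^l(3+\Theta_z^2)\,l\,dl\Big)^{1/2},\qquad \Theta_\phi=V/l-\Theta_z,\qquad \Theta_l=dV/dl-\Theta_z .
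\]
These principal curvatures solve the constraints, and $W_v$ is a positive multiple of $1+V$.

Let $\mathcal D$ be the development of the data, that is, the largest past subset of $\{|u|\le v<v_D\}$ on which the solution is smooth. Local existence and uniqueness follow from the usual theory \cite{cbg} applied with $\beta=1$. Since $W_{uv}>0$, we have
\[
N:=2W_v>0\quad\text{throughout }\mathcal D .
\]
Let $v_*$ be the supremum of $v$ on the axis in $\mathcal D$. The causal past of the string is $\{|u|\le v<v_*\}$. A \emph{ray} will mean an ingoing line $v=$ const unless it is called outgoing.

\subsection{An area law}

Let a prime denote $-2\Omega^{-2}\partial_u$. This is the derivative along a ray with respect to a past-directed affine parameter $\lambda$. With $\gamma=(\ln\Omega^2)_v$, every function $g$ obeys $(g_v)'=(g')_v+\gamma g'$. The field equations give
\begin{equation}
\begin{gathered}
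N'=-6W,\qquad X''/X+Y''/Y=0,\qquad \gamma'=x'y_v+y'x_v,\\
2(x_v)'+w'x_v+w_vx'=2(y_v)'+w'y_v+w_vy'=-3,\qquad N_v=\gamma N+4Wx_vy_v .
\end{gathered}
\label{prime}
\end{equation}
For $v<v_*$ take $\lambda=0$ on the axis, and define
\begin{equation}
Q=\int_0^\lambda\frac{N}{X^2}\,d\lambda,\qquad f=\sqrt{\frac{QX}{Y}},\qquad a=\int_0^\lambda\frac Yf\,d\lambda .
\label{defs}
\end{equation}
Let $A(v)$ be the value of $a$ where the ray meets the initial slice. On the axis $Y_v=-Y_u=\Omega/2$, so there $N=X\Omega$, $f=\Omega$ and $(fY)'=1$. Both $a$ and $f\,dv$ are unchanged by relabelling $v$ or rescaling $z$. Below, a subscript $a$ is a derivative at fixed $v$, and a subscript $v$ is a derivative at fixed $u$.

The surface $dz=d\lambda/(fX)$ in the ingoing cone has area $2\pi\beta A$. In the spacetime (\ref{ds}) it is part of a hemisphere of an observer's horizon. The construction is motivated by the area theorem for cosmological event horizons \cite{mkni}. That theorem assumes de Sitter asymptotics, which we have to prove.

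We first bound $A$. The equation $(X^2Q')'=-6W$ gives
\[
(f^2Y)''=(QX)''=-6Y+QX''=-6Y-f^2Y'',
\]
or $f(fY)''=-Y(3+f'^2)$. With $\omega=f'$ and $\Xi=(fY)'$ we obtain
\begin{equation}
\Xi_a=-3-\omega^2,\qquad Y_a=\Xi/Y-\omega,\qquad (\ln f)_a=\omega/Y .
\label{ode}
\end{equation}
Let $T$ be the positive root of $T^2-\Xi T=Y^2$, so that $T=1$ on the axis. Differentiation gives $(T^2+Y^2)(T_a+1)=-(Y+T\omega)^2$. Hence
\begin{equation}
a+T+\int_0^aE^2\,da=1,\qquad E=\frac{Y+T\omega}{\sqrt{T^2+Y^2}} .
\label{sum}
\end{equation}
In particular
\begin{equation}
A<1,\qquad A-a<T\le1-a,\qquad \int_0^AE^2da<1-A .
\label{Tb}
\end{equation}

Next we show that $A$ increases. Put
\begin{equation}
K=a_v-\tfrac12fY,\qquad \sigma=2y_v/f-fy'=2y_v/f-Y_a .
\label{K}
\end{equation}
Inserting (\ref{defs}) into $K'=(Y/f)_v+\gamma Y/f-\frac12(fY)'$ gives
\[
K'=\frac{YI}{2fQ},\qquad I=2Q(y_v-x_v+\gamma)-Q_v-\tfrac12Qf^2w' .
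\]
Write $q=Y/X$, so that $Q'=2qw_v$ and $f^2=Q/q$. Equations (\ref{prime}) give
\begin{align*}
(Q_v)'&=2\gamma Q'-4qx_v^2,\\
(y_v-x_v+\gamma)'&=w'w_v-2y'y_v,\\
(\tfrac12Qf^2w')'&=2Qw'w_v-Qf^2y'^2 .
\end{align*}
Therefore $I'=4qy_v^2-4Qy'y_v+Qf^2y'^2=Q\sigma^2$. On the axis $K=0$, and the three terms of $I$ tend to $1,-\frac12,-\frac12$ times $\Omega^3/X$. It follows that
\begin{equation}
K=\int_0^a\frac{I}{2Q}\,da\ge0,\qquad I=\int_0^a\frac{Qf}{Y}\,\sigma^2\,da\ge0 .
\label{mono}
\end{equation}
Evaluating at $u=-v$, we obtain the area law
\begin{equation}
\dot A:=\frac{dA}{dv}=a_v-a_u=K+\frac Y2\Big(f+\frac{\Omega^2}f\Big)\ge K+\Omega Y .
\label{law}
\end{equation}
So $A$ increases to a limit $A_*\in(0,1]$, and $\int_{v<v_*}Y\,dl\le1$. By (\ref{hyp}), $v_*<v_D$. Our main task is to prove that $A_*=1$.

\subsection{Regularity}

\noindent{\bf Lemma 2.} {\it Let a closed null rectangle be disjoint from the axis and have its two past sides in $\mathcal D$. If $W$ is bounded on the part of it in $\mathcal D$, then the whole rectangle lies in $\mathcal D$.}\medskip

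Otherwise shrink the rectangle until only its future corner is missing. Since $W_v>0$, $W$ is bounded away from zero. Since $W_{uv}>0$ and $W$ is bounded, there are integrable functions $g_1(u),g_2(v)\ge1$ with $|w_u|\le g_1$ and $|w_v|\le g_2$. The function $P=y-x$ satisfies $2P_{uv}=-w_uP_v-w_vP_u$. Gronwall's inequality in the coordinates $\int g_1du$ and $\int g_2dv$ gives $|P_u|\le Cg_1$ and $|P_v|\le Cg_2$. Then (\ref{e1}) bounds $\ln\Omega$ and $W_{uv}$, so $g_1$ and $g_2$ can be taken constant. Now $x,y,\ln\Omega$ and their first derivatives are bounded, and the semilinear system (\ref{e1}), (\ref{e2}) continues through the corner. This proves the lemma.

Near the axis we use $m=NW'/X^2$, which encodes Thorne's C-energy \cite{thorne}. From (\ref{prime}),
\begin{equation}
(W'/X^2)'=-2Wx'^2/X^2,\qquad N'<0 .
\label{cen}
\end{equation}
Thus once $W_u<0$ on a ray, it stays negative and $m$ increases towards the future. On the axis $m=1$.

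\medskip\noindent{\bf Lemma 3.} {\it At no point of $\mathcal D$ on the ray $v=v_*$ is $W_u<0$.}\medskip

Suppose that $W_u<0$ at $(u_1,v_*)$. The same holds at some $(u_1,v_1)$ with $v_1>v_*$, and hence at all points of $\mathcal D$ with $u\ge u_1$ and $v\le v_1$. By Lemma 2, the region $u_1\le u<v_*$, $|u|\le v\le v_1$ lies in $\mathcal D$. We may increase $u_1$ so that it is positive. Then $m\ge m_0>0$ in this region, by (\ref{cen}).

Use $r=W$ as radius. Let $t$ be the orthogonal time with $dt=X\,d\tau$ on the axis, where $\tau$ is proper time. Then $\Omega^2du\,dv=(c^2dt^2-dr^2)/(mX^2)$ for some $c>0$. Regard $r$ as the length of a vector $\mathbf r\in\mathbb R^2$, and put
\[
e^\delta=c/m,\qquad h=e^{\delta-2x},\qquad \Pi=x_t/c,\qquad U=(\Pi,\nabla x).
\]
The field equations give
\begin{equation}
\partial_t\nabla x=\nabla(c\Pi),\quad \Pi_t=\nabla\!\cdot(c\nabla x)+3h,\quad \nabla\delta=2|U|^2\mathbf r,\quad \nabla c=-6h\,\mathbf r,
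\label{tr}
\end{equation}
with $c=1$ and $\delta=0$ on the axis. Hence $m_0\le m\le c\le1$, and $\delta$ and $\|U\|_{L^2}$ are bounded.

Light rays have $|dr/dt|=c$, so the axis ends at a finite time $t_*$. The part of a slice $t=t_0$ with $v\le v_*$ has $r\le t_*-t_0$. The slice can meet $u=u_1$ only at $r\ge m_0[t_0-t(u_1,u_1)]$. So for $t_0$ close to $t_*$ it crosses $v=v_*$ and reaches a ray $v=v_2\in(v_*,v_1)$.

For $t_0\le t<t_*$ let $B_t$ be the disc bounded by this ray. Since $W_{uv}>0$, its radius is at least $W(u_1,v_2)-W(u_1,v_*)>0$. Along the boundary ray (\ref{cen}) bounds $\int r(dx/dr)^2dr$, so $x$ is bounded there. The Cauchy--Schwarz inequality now gives $|x|\le C(1+|\ln r|)^{1/2}$ on $B_t$. Hence $h\le Cr^{-1/4}$, and $\nabla c$ is bounded.

The equations for $U$ are symmetric hyperbolic, and no energy enters through the null boundary. Differentiate them once and use $\nabla h=2h(|U|^2\mathbf r-\nabla x)$. In $L^2(B_t)$ norms,
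\[
\frac d{dt}\|\nabla U\|\le C\|\nabla U\|+C\left\|h\left(|U|+r|U|^2+r^2|U|^3\right)\right\| .
\]
The radial Sobolev inequality gives $M:=\sup r|U|^2\le C(1+\|\nabla U\|)$. The three terms in the last norm are at most $Cr^{-3/4}M^{1/2}$, $Cr^{-1/4}M$ and $CM|U|$. Gronwall's inequality therefore bounds $U$ in $H^1$.

If $U$ is bounded in $H^n$ with $n\ge1$, so is $|U|^2\mathbf r$. For $n=1$ this uses the bound on $M$. Then $h$ is bounded in $H^{n+1}$ and $c$ in $H^{n+2}$, and the linear energy estimate bounds $U$ in $H^{n+1}$. The metric thus extends smoothly to a disc of positive radius at $t=t_*$. Local existence continues the axis beyond $t_*$, which contradicts the definition of $v_*$. This proves Lemma 3.

\subsection{Estimates on late rays}

Put $a_0=A_*/2$, and relabel the late rays so that $f=1$ at $a=a_0$. Let $J$ be any compact interval in $(0,A_*)$ containing $a_0$. The estimates below hold on all sufficiently late rays, with constants that may depend on $J$ but not on the ray.

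For $a\le\max J$, (\ref{Tb}) bounds $T$ away from zero. Write
\begin{equation}
Y_a=T/Y-F,\qquad F=\omega+Y/T=E\sqrt{T^2+Y^2}/T .
\label{Ya}
\end{equation}
Where $Y\ge1$ we have $(\ln Y)_a\le1+C|E|$. So $Y$ is bounded, and $F$ is bounded in $L^2(da)$. Integrating from the last point where $Y\le\sqrt a$ gives $Y\le C\sqrt a$.

Where $Y_a<0$ we have $F^2\ge4T|Y_a|/Y$, so the total decrease of $\ln Y$ is bounded. Integrating (\ref{Ya}) then gives $Y\ge a/(CY)-C\sqrt a$. Together with (\ref{ode}) and the Cauchy--Schwarz inequality, this yields
\begin{equation}
C^{-1}\le \frac{Y}{\sqrt a}\le C,\qquad |\Xi|+\int_0^a\omega^2da\le C,\qquad |\ln f|\le C(1+|\ln a|)^{1/2}.
\label{b1}
\end{equation}

With $\chi=1/Q$ we have $W=(fY)^2\chi$ and the linear system
\begin{equation}
\chi_a=-N/(fY)^3,\qquad N_a=-6f^3Y\chi .
\label{lin}
\end{equation}
Both $\chi$ and $N$ are positive and decreasing on an interval extending a fixed distance beyond $J$. If $N/\chi$ were very large at a point of $J$, then $\chi$ would reach zero within that interval. If it were very small, $N$ would. So $N/\chi$ is bounded above and below on $J$, and there
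\begin{equation}
C^{-1}\le w_v\le C,\qquad w_a=\frac{2\Xi}{Y^2}-\frac{2w_v}{fY}=O(1).
\label{b2}
\end{equation}
Also $Q$ varies by a bounded factor on compact intervals, and $I$ is increasing in $a$. Apply (\ref{mono}) and (\ref{law}) on an interval just beyond $J$. With $W_0(v)$ the value of $W$ at $a=a_0$, we obtain
\begin{equation}
\sup_J(K+K_a)+\int_J\sigma^2da\le C\dot A,\qquad \Big|\frac{d\ln W_0}{dv}\Big|=|w_v-a_vw_a|\le C(1+\dot A).
\label{b3}
\end{equation}

For $a\le a_0$, (\ref{b1}) gives $f^{\pm1}\le Ca^{-1/20}$. The first equation in (\ref{lin}) then gives $\chi\le Ca^{-13/20}N$, and the second gives $-N_a\le Ca^{-3/10}N$. Hence
\begin{equation}
C^{-1}W_0\le N\le CW_0,\qquad W\le Ca^{1/4}W_0\qquad(a\le a_0).
\label{b4}
\end{equation}
Fix $a_1<a_0$ so small that $W\le W_0/4$ at $a=a_1$. Somewhere in $[a_1,a_0]$ we then have $w_a\ge(\ln4)/a_0$. Now $m=(2Yw_v/f)(Y^2w_a)$, and the two factors add up to $2\Xi$. By (\ref{cen}) there is a constant $m_1>0$ such that
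\begin{equation}
m_1\le m\le\sqrt m\le\Xi\le1\qquad(a\le a_1).
\label{b5}
\end{equation}

We can now show that the new label $v$ runs to infinity. Suppose that its range is finite. On a very late ray take the points $a=a_0$ and $a=a_1$, and follow the outgoing rays $u=u_0$ and $u=u_1>u_0$ through them. As long as $a\le\frac32a_0$, we have $0\le a_v\le C+\dot A$ and $0<w_v\le C$ along them. The remaining variations of $v$ and $A$ are as small as we wish. So both outgoing rays stay in this range of $a$, and $W$ less than doubles along them.

Since $W_v$ increases with $u$, $W$ is then bounded for all $u\le u_1$, $v<v_*$. By Lemma 2, the ray $v=v_*$ lies in $\mathcal D$ up to $u=u_1$. On it $W(u_1)<W(u_0)$, which contradicts Lemma 3.

\subsection{No energy remains on the string}

The waves might still accumulate on the axis and increase the deficit angle seen from outside. We exclude this with a multiplier identity, in the spirit of the non-concentration arguments for radial wave maps \cite{ctz}.

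Take a late unit interval of $v$. By (\ref{b3}) we may rescale $z$ so that $C^{-1}\le W_0\le C$ on it. In the region $a\le a_1$ use the coordinates $r=W$ and $\zeta$, where $d\zeta=N_0\,dv=X\,d\tau$ and $N_0$ is the value of $N$ on the axis. By (\ref{b4}), $d\zeta/dv$ is bounded above and below. The region contains a fixed range $0\le r\le r_0$.

In this subsection let $c=N/N_0$, $e^\delta=c/m$ and $p=rx_r$. Then $\partial_v=N_0(\partial_\zeta+\frac c2\partial_r)$, and (\ref{prime}), (\ref{cen}) give
\begin{equation}
\delta_r=2p^2/r,\qquad c_r=-6re^{\delta-2x},\qquad 2p_\zeta+x_\zeta+(cp)_r=\tfrac12c_r .
\label{bondi}
\end{equation}
By (\ref{b5}), $m_1\le c\le1$ and $\delta$ is bounded. As before $|x|\le C(1+|\ln r|)^{1/2}$, so $|c_r|\le C$. Put $\bar p=r^{-1}\int_0^rp\,dr$ and $j=2p-\bar p$. Hardy's inequality gives
\begin{equation}
\int_0^{r_0}(p^2+\bar p^2)\,\frac{dr}r\le C .
\label{hardy}
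\end{equation}

Integrating the last equation of (\ref{bondi}) from the axis gives $r\bar p_\zeta+rx_\zeta+cp=(c-1)/2$. Eliminating $x_\zeta$, we find
\begin{equation}
j_\zeta+c\Big(p_r-\frac pr\Big)=S:=\frac{1-c}{2r}+c_r\Big(\frac12-p\Big),\qquad |S|\le C(1+|p|).
\label{jeq}
\end{equation}
Multiplication by $j$, with $\bar p_r=(p-\bar p)/r$, yields
\[
\frac{cp^2}r=\frac12(j^2)_\zeta+c\,(p^2-p\bar p)_r-jS .
\]
Integrate this against a cutoff that equals $1$ for $r\le\epsilon^2$, vanishes for $r\ge\epsilon$, and is linear in $\ln r$ in between. By (\ref{hardy}) and one integration by parts, the right side contributes $O(\epsilon+1/|\ln\epsilon|)$. So $\int\delta|_{r=\epsilon^2}\,dv\le C/|\ln\epsilon|$. We have $1-\Xi\le1-m\le\delta+1-c$ and $r\le Ca^{1/4}$. Therefore, for small $a$,
\begin{equation}
0\le\int_v^{v+1}(1-\Xi)\,dv\le\frac C{|\ln a|},
\label{noconc}
\end{equation}
where the integral is taken at fixed $a$.

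Next integrate (\ref{jeq}) itself against a fixed cutoff equal to $1$ near the axis. Since $1-c\le Cr$, this bounds $\int\!\!\int_0^{r_0}x_r\,dr\,d\zeta$. As $x$ is bounded at $r=r_0$, its mean along the axis is bounded. By Jensen's inequality, the proper time $\int e^{-x}d\zeta$ elapsed in each unit interval of $v$ has a positive lower bound. So the string exists for infinite proper time.

\subsection{The limiting line-element}

In this subsection we regard all quantities as functions of $(v,a)$. The equation for $y$ in (\ref{prime}), with the expression for $w_a$ in (\ref{b2}), gives the first of the following identities. The second follows from (\ref{K}):
\begin{equation}
\left[f^2Y(Y_a+\sigma)\right]_a=-3f^2+fw_v\sigma,\qquad \frac{\partial y}{\partial v}\Big|_a=\frac12f\sigma-Ky_a .
\label{wave}
\end{equation}

Take $v_n\to\infty$. By (\ref{b1}), $Y$ and $f$ are bounded in $H^1(J)$ on each ray. Passing to a subsequence, we may assume that $Y(v_n,\cdot)\to\bar Y$ locally uniformly on $(0,A_*)$. Since $\dot A$ is integrable, we may also assume that $\dot A(v_n+s)\to0$ for almost every $s>0$. By (\ref{b3}) and the second identity in (\ref{wave}), $Y(v_n+s,\cdot)$ tends to the same $\bar Y$ for every $s>0$.

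Fix $s$ with $\dot A(v_n+s)\to0$. On these rays $\sigma\to0$ in $L^2(J)$, and $f^2Y(Y_a+\sigma)$ is bounded in $H^1(J)$. Along a further subsequence, therefore, $f$ converges locally uniformly and $Y_a$ converges strongly in $L^2_{\rm loc}$. The bounded monotone functions $\Xi$ may be taken to converge too, and then $\omega$ converges strongly. The limits satisfy (\ref{ode}) and
\begin{equation}
(\bar f^2\bar Y\bar Y_a)_a=-3\bar f^2,
\label{lim}
\end{equation}
so they are smooth. By (\ref{lim}), $\bar Y_a$ has at most one zero. Hence (\ref{lim}) and $\bar f(a_0)=1$ determine $\bar f$ from $\bar Y$. The limit thus depends neither on $s$ nor on the further subsequence.

Insert $\bar\Xi=\bar Y\bar Y_a+\bar Y^2\bar f_a/\bar f$ into the first equation of (\ref{ode}) and use (\ref{lim}). The result is $\bar f_{aa}=0$. By (\ref{b1}), $\bar f(0)>0$ and $\bar Y(0)=0$. By (\ref{noconc}), $\bar\Xi\to1$ as $a\to0$, and so $\bar Y\bar Y_a\to1$. Hence $\bar f/\bar f(0)$ and $\bar Y$ belong to the static family (\ref{family}).

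It remains to verify the condition of Lemma 1. Suppose that
\[
L=\int_{a_0}^{A_*}\frac{2\,da}{\bar f\bar Y}<\infty ,
\]
and follow the outgoing ray from the point $(v_n,a_0)$. It exists for all later $v$ and always has $a<A_*$. By (\ref{mono}), $a_v\ge\frac12fY$ along it.

Fix any $a_2\in(a_0,A_*)$. For large $n$ this outgoing ray has passed $a_2$ by the time $v_n+L+1$. Otherwise $\int fY/(\bar f\bar Y)\,dv\le L$ over an interval of length $L+1$, contrary to Fatou's lemma. On the other hand, $Q$ increases with $a$, and $W$ increases along outgoing rays. So for $v_n\le v\le v_n+L+2$,
\[
(fY)^2=QW\ge Q(v,a_0)\,W_0(v_n)\ge C^{-1}\frac{W_0(v_n)}{W_0(v)}\ge4\eta^2 .
\]
By (\ref{b3}), $\eta>0$ is independent of $n$ and $a_2$. One more unit of $v$ thus takes the outgoing ray to $a\ge a_2+\eta$. This is impossible for $a_2>A_*-\eta$. Therefore $L=\infty$, and Lemma 1 gives
\begin{equation}
A(v)\longrightarrow A_*=1 .
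\end{equation}

Subsequences are no longer needed. Rescale $v$ so that $f=\frac12$ at $a_0=\frac12$. By (\ref{Tb}), $T\to1-a$ uniformly and $E\to0$ in $L^2$. Equations (\ref{Ya}) and (\ref{ode}) then give
\[
Y^2\to a(2-a),\qquad f\to1-a
\]
in $H^1(J)$, and $\Xi=T-Y^2/T$ converges uniformly on $J$.

Any limit of $(\chi,N)/\chi(a_0)$ is a nonnegative solution on $(0,1)$ of the limiting system (\ref{lin}). The general solution of that system is
\[
X=f^2Y\chi=C_1-C_2Y,\qquad N=C_1(1-3Y^2)+2C_2Y^3 .
\]
Nonnegativity of both as $Y\to1$ forces $C_1=C_2$. These are exactly the functions belonging to (\ref{ds}), for which $Y=\rho e^t$, $v=-\ln(e^{-t}-\rho)$ and $X=e^v(1-Y)$. In particular $w_a$ and $w_v$ tend to their values for (\ref{ds}), uniformly on $J$.

Finally we construct the coordinates. Given a late ray $v=v_1$, label each outgoing ray by its value $\alpha$ of $a$ there. Then
\[
\Omega^2du\,dv=-\frac{2f}Y\frac{\partial a}{\partial\alpha}\,d\alpha\,dv,\qquad a_v=\frac{fY}2+K,\qquad \Big(\ln\frac{\partial a}{\partial\alpha}\Big)_v=\frac{f\Xi}{2Y}+K_a .
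\]
By (\ref{b3}), the integrals of $\sup_JK$ and $\sup_JK_a$ over late intervals of $v$ tend to zero. The other coefficients converge uniformly. So in the coordinates $(\alpha,v-v_1)$, both $a$ and $\partial a/\partial\alpha$ converge as $v_1\to\infty$ to their values for (\ref{ds}). The convergence is uniform on compact sets on which the limit has $0<a<1$.

Rescale $z$ so that $W_0(v_1)$ has the value given by (\ref{ds}). Then $X=W/Y$ converges uniformly as well. The derivatives $y_\alpha$ and $y_v=\frac12f(Y_a+\sigma)$ converge in $L^2$, and hence so do those of $x=w-y$. Every compact subset of $0<\rho e^t<1$ lies in the past of some ingoing ray, so it is covered by such coordinates.

\subsection{The result}
\label{result}

Restoring $\Lambda$, we have proved the following.

\medskip\noindent{\bf Theorem.} {\it Take smooth vacuum data with $\Lambda>0$ for the line-element (\ref{metric}), with a string of tension $\mu$ on the axis. Suppose that the cylinders have positive outgoing null expansion and that the cross-sectional disc has area greater than
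\begin{equation}
\mathcal A_c=\frac{6\pi(1-4G\mu)}{\Lambda}.
\end{equation}
Then:

(i) The string exists for infinite proper time, and its causal past in the development is smooth apart from the cone.

(ii) The part of the initial disc that lies in this causal past has area at most $\mathcal A_c$.

(iii) At late times, in the coordinates constructed above, the metric tends to
\[
ds^2=dt^2-e^{2\sqrt{\Lambda/3}\,t}\left\{d\rho^2+(1-4G\mu)^2\rho^2d\phi^2+dz^2\right\}
\]
uniformly on compact subsets of $0<H\rho e^{Ht}<1$. The first derivatives of $g_{zz}$ and $g_{\phi\phi}$ converge in $L^2$ on these sets.}\medskip

The constant $\mathcal A_c$ cannot be lowered. On a slice $t=$ const of (\ref{st}), the outgoing expansion has the sign of $\kappa+(fY)_a$. For $k=1$ this equals $(1-Y)(1+2Y)/Y$, which is positive for $a<1$. So for any $a_2<1$ and all $k$ close enough to $1$, the disc $a\le a_2$ is untrapped, and its area is $a_2\mathcal A_c$. Its development contains only a finite segment of the string's history. For $k\ne1$ that development continues to the solution (\ref{family}), which never approaches (\ref{ds}).

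Nor can the condition on the expansion be dropped. A contracting, rotationally symmetric Kasner--de Sitter universe with a wedge removed has discs of every area and can end in a curvature singularity.

The theorem concerns one polarization of the waves and the region inside the horizon of the string. It gives no rate of convergence and no pointwise convergence of the curvature. In this setting it shows that the preference for (\ref{ds}) proposed in \cite{aar} follows from the field equations: however strong the waves are initially, the final geometry depends only on $\Lambda$ and $\mu$.

\end{document}
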